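\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Oka complements in algebraic tori by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact polynomially convex set in $\C^n$, $n\ge2$, and put
$q(z)=(e^{-iz_1},\ldots,e^{-iz_n})$. Du, Guo, Wang and Xie proved that
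$(\C^*)^n\setminus K$ and $\C^n\setminus q^{-1}(K)$ are Oka, and that the latter
contains normalized holomorphic families of embedded copies of $\C^n$ with
prescribed centers. We give a short proof of the full theorem. An explicit
change of coordinates makes the unbounded set $q^{-1}(K)$ bounded and keeps the
centers outside its polynomial hull. This leaves only a compact obstacle and a
single hyperplane, a case settled earlier by Forstneri\v c and Wold, for which
we also include a proof.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Is the complement of a uniformly separated family of equal balls in $\C^n$ an
Oka manifold? This question of Kusakabe~\cite[Question 5.6]{Kcomp} was recently
answered affirmatively by Du, Guo, Wang and Xie~\cite{DGWX} when the centers
form a product of planar lattices. They also treated slab crosses and
complements of small balls in products of elliptic curves. All of these results
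are deduced from one theorem on algebraic tori, and our purpose is to simplify
its proof.

A complex manifold $Y$ is called Oka when holomorphic maps to $Y$ defined near a
compact convex set in some $\C^m$ are uniform limits on that set of entire maps
$\C^m\to Y$. We need two facts about this class. By Kusakabe's
criterion~\cite[Theorem 2.2]{Kus}, $Y$ is Oka provided that every such locally
defined map equals $F(\cdot,0)$ for a holomorphic map $F:V\times\C^N\to Y$,
where $V$ is a neighborhood of the convex set and each $F(\zeta,\cdot)$ is a
submersion at $0$. Moreover, the base of an unramified holomorphic covering is
Oka if the total space is~\cite[Proposition 5.6.3]{F17}.

The work nearest to ours in method is that of Forstneri\v c and
Wold~\cite{FW24}. Building on~\cite{Kcomp,FW20}, they found holomorphic families
of Fatou--Bieberbach domains that miss a compact polynomially convex set and one
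hyperplane. They then handled certain unbounded obstacles by passing to another
affine chart of $\PP^n$ in which the obstacle is bounded. We borrow this
strategy, but need a different chart. The obstacles considered here can be
products of half-planes, and the projective closure of such a product contains a
line at infinity, so it meets every hyperplane.

With the notation of~\cite{DGWX}, set
\[
 q(z)=(e^{-iz_1},\ldots,e^{-iz_n}),\qquad E_K=q^{-1}(K),\qquad
 Y_K=\C^n\setminus E_K,\qquad X_K=(\C^*)^n\setminus K.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DGWX}}]\label{thm:main}
Let $n\ge2$, and let $K\subset\C^n$ be a compact polynomially convex set.
\begin{enumerate}
\item[(i)] Each of $Y_K$ and $X_K$ is a nonempty path connected Oka manifold.
\item[(ii)] Let $f:U_0\to Y_K$ be holomorphic on an open neighborhood of a
compact convex set $L_0\subset\C^m$. Then $L_0$ has a neighborhood
$V\subset U_0$ carrying a holomorphic map $F:V\times\C^n\to Y_K$ such that, for
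all $\zeta\in V$, the map $F(\zeta,\cdot)$ is a biholomorphism onto its image and
\[
 F(\zeta,0)=f(\zeta),\qquad D_\xi F(\zeta,0)=I_n.
\]
\end{enumerate}
\end{theorem}

A recent preprint of An, Du, Guo, Wang and Xie~\cite{ADGWX} shows that strongly
dominable manifolds are Oka, which reduces the Oka assertion in (i) to the case
of constant $f$. That deep result does not supply the injective families in
(ii), and we do not use it.

The difficulty of Theorem~\ref{thm:main} is that $E_K$ is unbounded and that $K$
can meet all $n$ coordinate hyperplanes. In~\cite{DGWX} it is overcome by moving
$f$ along a path of sections to the center of an explicit attracting basin. The
automorphisms that do this must be uniformly close to the identity on all of
$E_K$. They come from approximating time-dependent Hamiltonian potentials with
their derivatives and discretizing an augmented flow in $2n$ variables.

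Our proof has two parts. First, the obstacle and the section both lie in a
product of half-planes, and we write down a biholomorphism
$\Theta:\C^*\times\C^{n-1}\to\C^{n-1}\times\C^*$ that is bounded on this
product. Second, polynomial approximation in one variable shows that $\Theta$
keeps the section out of the polynomial hull of the obstacle. The family of
Forstneri\v c and Wold, pulled back by $\Theta$, then proves (ii). Thus we need
no path of sections, no transport, no estimate for automorphisms on an unbounded
set, and no model basin. Connectedness, which is an input in~\cite{DGWX},
becomes a consequence of (ii).

Section~\ref{sec:compactification} contains the new ingredient, namely $\Theta$
and its separation property. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:sprays}. To keep the argument self-contained,
Appendix~\ref{app:hyperplane} proves the case of the Forstneri\v c--Wold theorem
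that we use.

\section{Compactification of a product of half-planes}\label{sec:compactification}

This section constructs the change of coordinates. Put
\[
 H=\{t\in\C:\re t\ge1\},\qquad Z=\C^{n-1}\times\C^*.
\]
The monomial map $\bigl(1/t_1,\,1/(t_1t_2),\ldots,1/(t_1\cdots t_n)\bigr)$ is
bounded on $H^n$, but it has poles along $n$ hyperplanes. We remove all but one
of them with the help of a zero-free entire function that behaves like $t$
on~$H$.

For $\re t>0$, the classical exponential integral
\[
 \lambda(t)=\int_0^\infty\frac{e^{-t-s}}{t+s}\,ds
\]
satisfies $\lambda'(t)=-e^{-t}/t$, and $|\lambda|\le1/e$ on $H$. The derivative
of $\lambda(t)+\log t$ is the entire function $(1-e^{-t})/t$. Hence
$\lambda(t)+\log t$ extends to an entire function $\psi$, and
$te^{-\psi(t)}=e^{-\lambda(t)}$ on $H$. Define
$\Theta=(w_1,\ldots,w_n):\C^*\times\C^{n-1}\to Z$ by
\[
 w_j=\frac{t_{j+1}}{t_1}\,e^{-\psi(t_2)-\cdots-\psi(t_{j+1})}\quad(1\le j<n),
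 \qquad
 w_n=\frac1{t_1}\,e^{-\psi(t_2)-\cdots-\psi(t_n)}.
\]
This map is a biholomorphism. Indeed, for $w\in Z$ the equations
$w_j/w_n=t_{j+1}\exp\sum_{l>j+1}\psi(t_l)$ determine $t_n,t_{n-1},\ldots,t_2$ in
turn as holomorphic functions of $w$, and the formula for $w_n$ then determines
$t_1\in\C^*$.

On $H^n$ we have
\begin{equation}\label{eq:factors}
 w_j=r_1\cdots r_j\quad(1\le j\le n),\qquad\text{where}\qquad
 r_j=\frac{e^{-\lambda(t_{j+1})}}{t_j}\quad(j<n),\qquad r_n=\frac1{t_n}.
\end{equation}
Since $e^{1/e}<2$ and $1/e<\pi/4$, every $r_j$ takes its values in the sector
\[
 S=\{s\in\C:0<|s|\le2,\ |\arg s|\le3\pi/4\}.
\]
In particular, $\Theta(H^n)$ is bounded. Also $w_n=O(|t_1\cdots t_n|^{-1})$, so
$w_n\to0$ as $t\to\infty$ in $H^n$.

The following lemma converts separation by exponentials in $t$ into separation
by polynomials in $w$.

\begin{lemma}\label{lem:separation}
Let $\varnothing\ne E\subset H^n$ and $p\in H^n$. If some polynomial $h$ in
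$e^{-t_1},\ldots,e^{-t_n}$ satisfies $|h(p)|>\sup_E|h|$, then $\Theta(p)$ lies
outside the polynomial hull of the compact set $\overline{\Theta(E)}$.
\end{lemma}

\begin{proof}
Let $\cI$ be the uniform closure on $H^n$ of the space $w_n\C[w_1,\ldots,w_n]$.
Let $\cA$ be the algebra of bounded continuous functions $u$ on $H^n$ such that
$u\cI\subset\cI$. It contains the constants and $w_1,\ldots,w_n$. Since the
elements of $\cI$ tend to zero at infinity, $\cA$ is closed under limits of
uniformly bounded sequences that converge uniformly on compact subsets of $H^n$.
We shall show that $h\in\cA$.

\smallskip\noindent\emph{Step 1: two rules for membership in $\cA$.}
\begin{enumerate}
\item[(a)] If $r\in\cA$ has values in $S$, $u$ is bounded and continuous, and
$ru\in\cA$, then $u\in\cA$.
\item[(b)] If $1/t_j\in\cA$, then $\varphi(t_j)\in\cA$ for every function
$\varphi$ that is holomorphic near $H$ and bounded on $H$.
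\end{enumerate}
For (a), let $\epsilon>0$. Runge's theorem on $\overline S$ gives
$1/(r+\epsilon)\in\cA$, so $ru/(r+\epsilon)\in\cA$. These functions are bounded
by $\sqrt2\,|u|$, because $|\arg r|\le3\pi/4$, and they converge to $u$
uniformly on compact sets as $\epsilon\to0$.

For (b), the function $s\varphi(1/s)$, extended by $0$ at $s=0$, is continuous
on the disc $|s-\frac12|\le\frac12$ and holomorphic inside. It is therefore a
uniform limit of polynomials there. Substituting $s=1/t_j$ gives
$\varphi(t_j)/t_j\in\cA$, and (a) applies with $r=1/t_j$.

\smallskip\noindent\emph{Step 2: recovery of the exponentials.}
We have $r_1=w_1\in\cA$. If $r_1,\ldots,r_{j-1}\in\cA$, then (a) lets us cancel
these factors one at a time from $w_j=r_1\cdots r_j$, so $r_j\in\cA$. Thus all
the $r_j$ belong to $\cA$, including $r_n=1/t_n$. If $1/t_{j+1}\in\cA$, then
$1/t_j=r_je^{\lambda(t_{j+1})}\in\cA$ by \eqref{eq:factors} and (b). Hence
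$\cA$ contains every $1/t_j$. By (b) it contains every $e^{-t_j}$, and so
$h\in\cA$.

\smallskip\noindent\emph{Step 3: the hull inequality.}
If $\Theta(p)$ were in the hull, we would have $|v(p)|\le\sup_E|v|$ for all
$v\in\cI$. Taking $v=w_nh^k$ would give
\[
 |w_n(p)|\,|h(p)|^k\le2^n\bigl(\sup\nolimits_E|h|\bigr)^k\qquad(k\ge1).
\]
This fails for large $k$, since $w_n(p)\ne0$.
\end{proof}

\section{Families of entire embeddings}\label{sec:sprays}

In the coordinates $\Theta$ the obstacle is bounded, so the following special
case of~\cite[Theorem 2.3]{FW24} applies. Its proof is given in
Appendix~\ref{app:hyperplane}.

\begin{proposition}[Forstneri\v c--Wold]\label{prop:hyperplane}
Let $n\ge2$. Let $C\subset\C^n$ and $L\subset\C^m$ be nonempty compact sets,
with $C$ polynomially convex and $L$ convex, and let $a:U\to Z\setminus C$ be
holomorphic on an open set $U\supset L$. Then there is a holomorphic map
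$G:\Int L\times\C^n\to Z\setminus C$ such that $G(\zeta,0)=a(\zeta)$ and
$G(\zeta,\cdot)$ is injective for every $\zeta\in\Int L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). We may assume that $L_0\ne\varnothing$, and also that
$E_K\ne\varnothing$, since otherwise $F(\zeta,\xi)=f(\zeta)+\xi$ works. Choose a
compact convex set $L$ and an open set $U$ with
\[
 L_0\subset V:=\Int L,\qquad L\subset U\Subset U_0.
\]
Since $K$ is bounded and $|e^{-iz_j}|=e^{\im z_j}$, there is a real number $M$
such that $\im z_j\le M-1$ on $E_K\cup f(U)$ for all $j$. The affine
automorphism
\[
 t=T(z)=(M+iz_1,\ldots,M+iz_n)
\]
maps $E_K\cup f(U)$ into $H^n$, and $q(z)=e^M(e^{-t_1},\ldots,e^{-t_n})$.

Let $C$ be the polynomial hull of $\overline{\Theta(T(E_K))}$, and put
$a=\Theta\circ T\circ f:U\to Z$. For $\zeta\in U$ we have
$q(f(\zeta))\notin K$, so some polynomial $P$ satisfies
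$|P(q(f(\zeta)))|>\max_K|P|$. Lemma~\ref{lem:separation}, with $E=T(E_K)$,
$p=T(f(\zeta))$ and $h=P\circ q\circ T^{-1}$, shows that $a(\zeta)\notin C$.

Take $G$ from Proposition~\ref{prop:hyperplane}. The map
$F_0=T^{-1}\circ\Theta^{-1}\circ G$ omits $E_K$, because $G$ omits $C$, and
$F_0(\zeta,0)=f(\zeta)$. Each $F_0(\zeta,\cdot):\C^n\to\C^n$ is injective, hence
biholomorphic onto its image. The matrix $J(\zeta)=D_\xi F_0(\zeta,0)$ is
therefore invertible, and it is holomorphic in $\zeta$. The map
\[
 F(\zeta,\xi)=F_0\bigl(\zeta,J(\zeta)^{-1}\xi\bigr)
\]
has all the properties required in (ii).

For (i), choose $R$ so large that $\Omega=\bigcup_j\{\im z_j>R\}$ lies in $Y_K$.
The set $\Omega$ is a union of convex sets with a common point, so it is
nonempty and path connected. By (ii) with constant $f$, every point of $Y_K$
lies in the image of a nonconstant entire map $\C^n\to Y_K$, and this image
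meets $\Omega$ by Liouville's theorem. Hence $Y_K$ and $X_K=q(Y_K)$ are nonempty
and path connected. Finally, $Y_K$ is Oka by (ii) and Kusakabe's criterion, and
$X_K$ is Oka because $q:Y_K\to X_K$ is an unramified covering.
\end{proof}

\appendix
\section{A compact obstacle and one hyperplane}\label{app:hyperplane}

Here we prove Proposition~\ref{prop:hyperplane}. The plan is that
of~\cite{FW24}: by the method of Anders\'en and Lempert~\cite{AL}, one composes
automorphisms that rescale a ball about $a(\zeta)$ and barely move $C$. We let
the errors decrease rapidly, as in the push-out argument of~\cite{FW20}, so that
no theorem on attracting basins is required.

The algebraic input is a form of Varolin's theorem~\cite[Theorem 5.1]{V} that
uses only sums.

\begin{lemma}\label{lem:fields}
For $n\ge2$, the space of polynomial vector fields on $\C^n$ that vanish on
$\{w_n=0\}$ is spanned by its complete members.
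\end{lemma}

\begin{proof}
Let $\cL$ be the span of the complete members. Fix $j<n$ and write $x=w_j$,
$y=w_n$. The space $\cL$ is invariant under translations in $x$, and the
translates of a polynomial field span a finite-dimensional space. Hence $\cL$ is
invariant under differentiation $W\mapsto W'$ of the coefficients with respect
to $x$.

For a monomial $\mu$ in $w$, of degree $\alpha$ in $x$ and $\beta$ in $y$, put
$W_\mu=\mu\,(\beta x\partial_x-\alpha y\partial_y)$. This field vanishes on
$\{y=0\}$ and annihilates $\mu$, so it has the complete flow
$(x,y)\mapsto(xe^{s\beta\mu},ye^{-s\alpha\mu})$. Therefore $\cL$ contains
\[
 (\alpha+2)W_\mu-(W_{x\mu})'=\mu y\,\partial_y
 \qquad\text{and}\qquad
 (W_\mu+\alpha\mu y\,\partial_y)'=\beta(\alpha+1)\mu\,\partial_x.
\]
As $j$ and $\mu$ vary, these fields span all polynomial fields divisible
by~$y$.
\end{proof}

We also use the Lie product formula~\cite[Section 4.8]{F17}. It states that if
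finitely many complete holomorphic fields have flows
$\phi^1_s,\ldots,\phi^l_s$, and their sum has the local flow $\phi_s$, then for
real $\tau$,
\begin{equation}\label{eq:product}
 \bigl(\phi^1_{\tau/N}\circ\cdots\circ\phi^l_{\tau/N}\bigr)^N
 \longrightarrow\phi_\tau\qquad(N\to\infty)
\end{equation}
uniformly on each compact set of points whose trajectories exist from time $0$
to time $\tau$.

\begin{proof}[Proof of Proposition~\ref{prop:hyperplane}]
Write $C_\delta=\{w:\dist(w,C)\le\delta\}$.

\smallskip\noindent\emph{Step 1: a separating function.}
We use a standard device, which also appears in~\cite[Lemma 2.2]{DGWX}. The
functions $w_j-a_j(\zeta)$ have no common zero on the polynomially convex set
$L\times C$. By Cartan's theorem B, $\sum_jb_j\,(w_j-a_j)=1$ for some
holomorphic functions $b_j$ on a Stein neighborhood of this set. The Oka--Weil
theorem gives polynomials $P_j(\zeta,w)$ so close to $b_j$ that
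$|1-\sum_jP_j\,(w_j-a_j)|<1$ on $L\times C$. For a large integer $d$, the
function
\[
 g(\zeta,w)=\frac{w_n}{a_n(\zeta)}
 \Bigl(1-\sum_jP_j(\zeta,w)\bigl(w_j-a_j(\zeta)\bigr)\Bigr)^d
\]
satisfies $|g|<1/3$ on $L\times C$. It is a polynomial in $w$ with coefficients
in $\OO(U)$, it is divisible by $w_n$, and $g(\zeta,a(\zeta))=1$. Fix $\delta>0$
such that, for all $\zeta\in L$,
\begin{equation}\label{eq:g}
 |g(\zeta,w)|<\tfrac13\quad(w\in C_{3\delta}),\qquad
 |g(\zeta,w)-1|<\tfrac13\quad(|w-a(\zeta)|\le3\delta).
\end{equation}

\smallskip\noindent\emph{Step 2: one dilation.}
We claim that for each $\epsilon>0$ there is a holomorphic family of
automorphisms $A_\zeta$ of $\C^n$, $\zeta\in U$, fixing $\{w_n=0\}$ pointwise,
such that for $\zeta\in L$,
\begin{equation}\label{eq:dilation}
 \bigl|A_\zeta(a(\zeta)+u)-(a(\zeta)+2u)\bigr|<\epsilon\quad(|u|\le\delta),
 \qquad
 |A_\zeta^{-1}(w)-w|<\epsilon\quad(w\in C_\delta).
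\end{equation}
Runge's theorem gives a polynomial $\chi$ with $\chi(0)=0$ that is as close as
we wish to $0$ on $\{|s|\le1/3\}$ and to $1$ on $\{|s-1|\le1/3\}$. On
$U\times\C^n$, consider the fields
\[
 \Xi_0=\sum_j\bigl(w_j-a_j(\zeta)\bigr)\partial_{w_j},\qquad
 \Xi=\chi(g)\,\Xi_0.
\]
At time $\tau=\log2$, the flow of $\Xi_0$ sends $a(\zeta)+u$ to $a(\zeta)+2u$.
By \eqref{eq:g}, the field $\Xi$ is close to $\Xi_0$ where
$|w-a(\zeta)|\le3\delta$ and close to zero on $C_{3\delta}$, uniformly for
$\zeta\in L$. Let $\phi_s$ be its flow. For a suitable $\chi$, Gr\"onwall's
inequality shows that $\phi_\tau$ and $\phi_{-\tau}$ are defined on the
respective sets in \eqref{eq:dilation}, and that they satisfy the estimates
required of $A_\zeta$ and $A_\zeta^{-1}$ with $\epsilon/2$ in place of
$\epsilon$.

The field $\Xi$ is polynomial in $w$ and divisible by $w_n$. Applying
Lemma~\ref{lem:fields} to its monomial terms, we write it as a finite sum of
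complete fields $c_\nu(\zeta)W_\nu(w)$, where $c_\nu\in\OO(U)$ and $W_\nu$
vanishes on $\{w_n=0\}$. Let $A$ be the composition \eqref{eq:product} formed
from their flows. Its inverse is a composition of the same kind, with time
$-\tau$ and the factors in reverse order. Hence both estimates in
\eqref{eq:dilation} hold for large $N$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Choose families $A_1,A_2,\ldots$ successively as in Step~2, with errors
$\epsilon_k\le2^{-k}\delta$, and set
\[
 G_0(\zeta,\xi)=a(\zeta)+\xi,\qquad
 G_k(\zeta,\xi)=A_{1,\zeta}\circ\cdots\circ A_{k,\zeta}
 \bigl(a(\zeta)+2^{-k}\xi\bigr).
\]
The map $A_1\circ\cdots\circ A_{k-1}$ is uniformly continuous on compact sets.
By the first estimate in \eqref{eq:dilation}, we can therefore take $\epsilon_k$
so small that
\[
 |G_k-G_{k-1}|\le2^{-k-1}\delta\qquad(\zeta\in L,\ |\xi|\le2^k\delta).
\]
Then $G_k$ converges locally uniformly on $\Int L\times\C^n$ to a holomorphic
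map $G_\infty$ with
\begin{equation}\label{eq:close}
 |G_\infty(\zeta,\xi)-a(\zeta)-\xi|\le\delta/2\qquad(|\xi|\le\delta).
\end{equation}

Fix $\zeta\in\Int L$. Cauchy's estimate gives
$\|D_\xi G_\infty(\zeta,0)-I_n\|\le1/2$. Since the $G_k(\zeta,\cdot)$ are
automorphisms, Hurwitz's theorem shows that $\det D_\xi G_\infty(\zeta,\cdot)$
has no zeros. Suppose that $G_\infty(\zeta,\xi)=w$. By Rouch\'e's theorem, every
neighborhood of $\xi$ contains, for all large $k$, the unique solution of
$G_k(\zeta,\cdot)=w$. In other words,
\[
 2^k\bigl(w^{(k)}-a(\zeta)\bigr)\longrightarrow\xi,\qquad\text{where}\quad
 w^{(k)}=A_{k,\zeta}^{-1}\circ\cdots\circ A_{1,\zeta}^{-1}(w).
\]
Thus $w$ determines $\xi$, so $G_\infty(\zeta,\cdot)$ is injective. It also
follows that $w^{(k)}\to a(\zeta)$. This is impossible if $w_n=0$, since then
$w^{(k)}=w\ne a(\zeta)$. It is also impossible if $w\in C$: the second estimate
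in \eqref{eq:dilation} and $\sum_k\epsilon_k\le\delta$ then keep every $w^{(k)}$
in the closed set $C_\delta$, which does not contain $a(\zeta)$ by \eqref{eq:g}.
Hence $G_\infty$ takes its values in $Z\setminus C$.

It remains to adjust the center. By \eqref{eq:close} and Brouwer's theorem, the
map $\xi\mapsto a(\zeta)+\xi-G_\infty(\zeta,\xi)$ has a fixed point
$\xi_0(\zeta)$ in the ball $|\xi|\le\delta$. This is the unique solution of
$G_\infty(\zeta,\xi)=a(\zeta)$, so it is holomorphic in $\zeta$ by the implicit
function theorem. The map $G(\zeta,\xi)=G_\infty(\zeta,\xi_0(\zeta)+\xi)$ proves
the proposition.
\end{proof}

\end{document}
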